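\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Tetrahedral and dodecahedral cells in equal-pressure soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every simple convex polytope in $\R^3$ with dihedral angles below $120$ degrees can be approximated by a cell of a soap film which spans a wire frame, obeys Plateau's laws and consists entirely of minimal surfaces. In particular, tetrahedra, cubes and dodecahedra occur as such cells. The dihedral angles are opened by corrugating the edges, and the errors are removed by a linear Dirac equation with transmission conditions.
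\end{abstract}

\noindent{\bf Key words:} Minimal surfaces, triple lines, equal-pressure foams, dihedral angles, Dirac operator, corrugation.

\noindent{\bf AMS-Classification:} 53A10, 49Q05, 35R35, 53C27.

\section{Introduction}

A soap film in equilibrium is a union of surfaces in $\R^3$ with
\begin{align}
H&=\text{jump of the pressure} &&\text{on each sheet},\label{laplace}\\
\nu_1+\nu_2+\nu_3&=0 &&\text{on each triple line}.\label{young}
\end{align}
Here $H$ is the mean curvature and the $\nu_i$ are the unit conormals, so the sheets meet at $120^\circ$. Triple lines meet in fours, at points where the film is tangent to the cone $\mathbf T$ over the edges of a regular tetrahedron. These are Plateau's laws, which Taylor \cite{T} proved for minimizers. If all pressures agree, then all sheets are minimal. Such configurations are also the stationary states of grain growth.

In the plane, a bounded cell with straight sides and $120^\circ$ angles is a hexagon. In space the possible cells are not known. Kusner \cite{K} proved that the cells of a periodic equal-pressure foam have on average at least $13.39$ faces. The problem list of Sullivan and Morgan \cite{SM} asks which combinatorial types an individual cell can have, and in particular whether tetrahedra or dodecahedra can occur.

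The usual models suggest that they cannot. The idealized cells of Hilgenfeldt, Kraynik, Reinelt and Sullivan \cite{HKRS} bulge outwards whenever they have at most $13$ faces. The formula of MacPherson and Srolovitz \cite{MS} for the total mean curvature of a cell leaves room for exceptions with long edges, but it does not provide a cell on which \eqref{laplace} and \eqref{young} hold pointwise. We construct such cells. Recall that a polytope is simple if three faces meet at each vertex. The precise statement is Theorem \ref{thm:film}.

\bigskip\noindent
\textbf{Main result.}\\
\textit{Let $P\subset\R^3$ be a simple convex polytope whose dihedral angles are less than $120^\circ$, for example the regular tetrahedron, cube or dodecahedron. Then there is an embedded soap film, spanning a wire frame, such that
\begin{itemize}
\item[-] all sheets are minimal and Plateau's laws hold,
\item[-] the film encloses a cell which does not touch the wire, has the combinatorial type of $P$, and is as close to $P$ as we wish.
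\end{itemize}
The cell can also be given a pressure strictly below that of its surroundings.}

\bigskip
This answers the local form of the question about tetrahedra and dodecahedra: the equilibrium conditions in a neighbourhood of the closed cell do not exclude them. We do not prove that our films extend to foams which fill space, and that form of the question remains open.

Most of the work goes into the cell itself. Theorem \ref{thm:poly} says that the dihedral angles of a simple convex polytope can be raised to any larger constants compatible with the vertices, while the faces stay minimal and move arbitrarily little. By contrast, Gromov's dihedral rigidity forbids lowering the angles with smooth mean convex faces, see \cite{G,Li,WXY}.

The proof has three steps. First we change the cone at each vertex, slowly on a logarithmic scale. Then we open the angles along the edges by finitely many corrugations, in the spirit of Nash \cite{N}. After each of these operations we restore the equations exactly by a spin transformation in the sense of Kamberov, Pedit and Pinkall \cite{KPP}. This is a linear problem, and its estimates do not depend on the frequency of the corrugation. Finally we attach the outer sheets by the implicit function theorem.

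\section{PDE formulation}\label{sec:form}

\subsection{Polyhedral surfaces}

Throughout, $P$ is a simple convex polytope with $0$ in its interior, and $S=\partial P$ is oriented by the outer normal. A function on $S$ is \emph{piecewise} in some class if its restriction to each face is. \emph{Piecewise smooth} means smooth on each closed face minus its vertices. Functions in $W^{1,p}(S)$ have matching traces on the edges, so radial projection identifies this space with $W^{1,p}(\mathbb S^2)$.

\begin{defi}\label{def:poly}
A polyhedral surface is a continuous injective map $X:S\to\R^3$ such that
\begin{itemize}
\item[(i)] $X$ is piecewise smooth, and piecewise $W^{2,p}$ for some $p>2$,
\item[(ii)] at each $x\in S$ the differentials of $X$ on the faces containing $x$ are restrictions of a common element of $GL^+(3)$.
\end{itemize}
It is called minimal if its mean curvature vanishes on every face.
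\end{defi}

Near each point, $X$ differs from an invertible affine map by a map with small Lipschitz constant. Hence $X$ is bi-Lipschitz and $X(S)$ bounds a Lipschitz domain. We write $N$ for the oriented unit normal, and $dA$, $ds$ for the induced area and length. The sign of $H$ is fixed by $\Delta X=-HN$.

We orient each edge and denote by $T$ the unit tangent of its image. Traces from the left and the right carry the indices $+$ and $-$. Then $N_-$ arises from $N_+$ by a rotation about $T$ through the \emph{exterior angle} $\beta$. At interior points of an edge, (ii) says that both faces are immersed and $0<\beta<\pi$. The dihedral angle is $\pi-\beta$. The exterior angle of $P$ along the edge $e$ is denoted by $\beta_e$.

\subsection{Spin transformations}

We identify $\R^3$ with the imaginary quaternions $\Im\HH$. On the faces the next lemma is due to \cite{KPP}. A discrete version which changes dihedral angles appears in Hoffmann and Ye \cite{HY}.

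\begin{lemma}\label{lem:spin}
Let $X$ be a polyhedral surface. Let $q$ be a nowhere vanishing $\HH$-valued function, piecewise smooth and piecewise $W^{1,p}$ with $p>2$, whose three values at each vertex agree. Suppose that
\begin{equation}\label{spin}
dX\wedge dq=\tfrac12\,hq\,dA\ \text{ on the faces},\qquad q_-=e^{\delta T/2}q_+\ \text{ on the edges},
\end{equation}
where $h$ and $\delta$ are real functions and $0<\beta-\delta<\pi$. Then $\bar q\,dX\,q=d\tilde X$ for a continuous map $\tilde X$ with (i) and (ii), and
\[
|q|^2\tilde H=H-h,\qquad \tilde\beta=\beta-\delta .
\]
\end{lemma}

\begin{proof}
On each face we have
\begin{equation}\label{closed}
d(\bar q\,dX\,q)=-2\Im(\bar q\,dX\wedge dq),
\end{equation}
which vanishes by \eqref{spin}. On the edges $\bar q_-Tq_-=\bar q_+Tq_+$. Since $S$ is simply connected, $\tilde X$ exists. Its normal is $\tilde N=q^{-1}Nq$ and its area element is $|q|^4dA$.

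Put $\omega=dq\,q^{-1}$. From $dX\wedge dN=HN\,dA$ and $N\,dX=-dX\,N$ we get
\[
d\tilde X\wedge d\tilde N=\bar q\,dX\wedge(dN+N\omega-\omega N)\,q=(H-h)|q|^2\tilde N\,dA .
\]
This gives the formula for $\tilde H$. The formula for $\tilde\beta$ follows from $N_-=e^{\beta T/2}N_+e^{-\beta T/2}$. At a vertex, $d\tilde X$ and $dX$ differ by a rotation and a dilation, so (ii) holds there too.
\end{proof}

\section{Analysis of the linear problem}\label{sec:lin}

We begin with a G\aa rding inequality in which no curvature appears.

\begin{lemma}\label{lem:garding}
Let $\xi$ be a measurable $\R^3$-valued $1$-form on $S$ with $M^{-1}|v|\le|\xi(v)|\le M|v|$, and let $N$ be the oriented unit normal of its image. Suppose that $\la N,Z\ra\ge c>0$ for a continuous field $Z:S\to\R^3$. Then
\begin{equation}\label{garding}
\|q\|_{W^{1,2}}\le C\bigl(\|\xi\wedge dq\|_{L^2}+\|q\|_{L^2}\bigr)\qquad\text{for } q\in W^{1,2}(S;\HH),
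\end{equation}
where $C$ depends only on $S$, $M$, $Z$ and $c$.
\end{lemma}

\begin{proof}
After approximating and rescaling $Z$, we may assume that it is Lipschitz and that $|N-Z|\le\kappa<1$. Use the metric induced by $\xi$. Let $q_1,q_2$ be the derivatives of $q$ in an oriented orthonormal frame, and let $E_1,E_2$ be the images of this frame under $\xi$. Since $N=E_1E_2$,
\begin{align*}
|\xi\wedge dq|^2=|E_1q_2-E_2q_1|^2&=|dq|^2+2\la Nq_1,q_2\ra\\
&\ge(1-\kappa)|dq|^2+2\la Zq_1,q_2\ra .
\end{align*}
The form $2\la Zq_1,q_2\ra\,dA$ differs from $d\la Zq,dq\ra$ by a term bounded by $C|q||dq|$. Integrating over $S$ gives the claim.
\end{proof}

Let $W^{1,p}_*$ be the space of functions in $W^{1,p}(S;\HH)$ with mean value zero. For a polyhedral surface $X$ we define
\[
\mathcal A_X:W^{1,p}_*\times\HH\to L^p,\qquad \mathcal A_X(w,\mu)=dX\wedge dw-\mu\,dA ,
\]
where the target consists of $\HH$-valued $2$-forms. The next proof uses the flat case of the spinorial Reilly formula, compare \cite{HMZ}, and the classical splitting of boundary values into interior and exterior monogenic parts.

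\begin{lemma}\label{lem:iso}
For $p=2$ the operator $\mathcal A_X$ is an isomorphism.
\end{lemma}

\begin{proof}
The form $dX\wedge dq$ has integral zero. So it suffices to show that $q\mapsto dX\wedge dq$, from $W^{1,2}$ to $L^2$, has index zero and only constants in its kernel.

We can write $dX=L\,dx$ with a continuous map $L:S\to GL^+(3)$. Indeed, (ii) determines $L$ on the edges. On each face we extend the image of the normal of that face continuously, keeping its $N$-component positive. Lemma \ref{lem:garding} applies to every form $L\,dx$ of this kind, with $Z(x)=L(x)x$. Since $\pi_2(GL^+(3))=0$, we can deform $L$ to the identity. We then deform $S$ to the round sphere by the maps $x/|x|^\tau$, $0\le\tau\le1$, for which we take $Z(x)=x$. This gives a norm continuous path of semi-Fredholm operators. At its end the operator is elliptic with smooth coefficients. It is formally self-adjoint because
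\begin{equation}\label{sym}
\int_S\bar r\,dX\wedge dq=\int_S d\bar r\wedge dX\,q .
\end{equation}
Hence the index is zero.

Now let $dX\wedge dq=0$. Let $\Omega$ be the domain bounded by $X(S)$, and extend $q\circ X^{-1}$ to $U\in W^{1,2}(\R^3;\HH)$. Put
\[
\mathcal D=\mathbf i\,\partial_1+\mathbf j\,\partial_2+\mathbf k\,\partial_3,\qquad
b(u,r)=\la\mathcal Du,\mathcal Dr\ra-\la\nabla u,\nabla r\ra .
\]
Then $b(u,r)\,dV=\Re(d\bar u\wedge dx\wedge dr)$. By Stokes' theorem and \eqref{sym}, we have $\int_\Omega b(U,r)=0$ for smooth $r$, and hence for all $r\in W^{1,2}(\Omega)$.

By Fourier transform there is $v\in L^6(\R^3)$ with $\nabla v\in L^2$ and $\mathcal Dv=1_\Omega\mathcal DU$. It satisfies $\int_{\R^3}b(v,v)=0$. Therefore
\[
-\int_\Omega|\nabla(U-v)|^2=\int_\Omega b(U-v,U-v)=\int_\Omega b(v,v)=\int_{\R^3\setminus\Omega}|\nabla v|^2 .
\]
So $U-v$ is constant in $\Omega$ and $v$ is constant outside. Thus $q$ is constant.
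\end{proof}

Consider polyhedral surfaces $X_{k,t}$ with $k\in\mathbb N$ and $t\in[-1,1]$. We say that they \emph{converge tamely} to a polyhedral surface $X$ if the following holds for large $k$, uniformly in $t$:
\begin{itemize}
\item[-] the $X_{k,t}$ are bi-Lipschitz with a fixed constant,
\item[-] $X_{k,t}\to X$ uniformly as $k\to\infty$,
\item[-] $\la N_{k,t},Z\ra\ge c>0$ for a fixed continuous field $Z$.
\end{itemize}
A constant sequence converges tamely, by the previous proof.

\begin{lemma}\label{lem:unif}
Let $X_{k,t}$ converge tamely to $X$. Then there is $p_1>2$ such that, for $2\le p\le p_1$ and large $k$, the operators $\mathcal A_{X_{k,t}}$ are isomorphisms with uniformly bounded inverses.
\end{lemma}

\begin{proof}
Let $p=2$. The component $\mu$ is controlled by integration over $S$. If the bound fails, then along a sequence with $k\to\infty$ there are $w_k\in W^{1,2}_*$ of norm one with $dX_{k,t_k}\wedge dw_k\to0$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $w$, and $w\ne0$ by \eqref{garding}. As $dX_{k,t_k}\to dX$ weakly$^*$ in $L^\infty$, we can pass to the limit on the right of \eqref{sym}. We obtain $dX\wedge dw=0$, contrary to Lemma \ref{lem:iso}.

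For $p>2$ we use the theorem of \v Sne\u\i berg \cite{Sn}, in the quantitative form of \cite[Appendix]{ABES}. It says that a bounded operator between two complex interpolation scales which is invertible at an interior parameter is invertible at nearby parameters. The size of the neighbourhood and the bound for the inverse depend only on that parameter, the norms at the endpoints and the norm of the given inverse. Our operators are uniformly bounded for $p=3/2$ and $p=3$, so the claim follows.
\end{proof}

We can now correct approximate solutions. There is one real obstruction, a small eigenvalue as in \cite{CPS}, and the parameter $t$ serves to remove it. We often omit the indices $k,t$.

\begin{prop}\label{prop:corr}
Let $X_{k,t}$ converge tamely to $X_\infty$. Let $\delta_{k,t}$ be real functions on the edges with $0<\beta-\delta<\pi$. Let $\Phi_{k,t}$ be piecewise smooth, $\HH$-valued and equal to $1$ at the vertices, with $\Phi_-=e^{\delta T/2}\Phi_+$. Suppose that, for some $p_0>2$, the maps $X_{k,t}$ and $\Phi_{k,t}$ are continuous in $t$ in piecewise $W^{2,p_0}$ and $W^{1,p_0}$ respectively, and that
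\begin{align}
&\|H\|_{L^{p_0}}+\|\Phi-1\|_{W^{1,p_0}}+\sup|\delta|\to0\quad\text{uniformly in }t,\label{small}\\
&t\Bigl(\int H\,dA+\int\delta\,ds\Bigr)>\frac12\Bigl(\int|H|\,dA+\int|\delta|\,ds\Bigr)\quad\text{for }t=\pm1\text{ and large }k.\label{sign}
\end{align}
Then for large $k$ there are $t_k$ and a minimal polyhedral surface $\tilde X_k$ with exterior angle $\beta_{k,t_k}-\delta_{k,t_k}$. Moreover $\tilde X_k\to X_\infty$ uniformly.
\end{prop}

\begin{proof}
Let $p=\min(p_0,p_1)$. We look for $q=\Phi(1+w)$ with $w\in W^{1,p}_*$, and for $\mu\in\HH$, such that
\begin{equation}\label{eig}
dX\wedge dq=\tfrac12Hq\,dA+q\mu\,dA\qquad\text{on the faces}.
\end{equation}
The edge condition in \eqref{spin} then holds automatically. Equation \eqref{eig} reads
\[
\mathcal A_X(w,\mu)=-dX(\Phi-1)\wedge dw-dX\wedge d\Phi\,(1+w)+\tfrac12Hq\,dA+(q-1)\mu\,dA .
\]
By \eqref{small} and $W^{1,p}\subset L^\infty$, the right side is the sum of an affine map whose coefficients tend to zero and a bounded bilinear term. Lemma \ref{lem:unif} and the contraction principle give a unique small solution. It is continuous in $t$ and tends to zero as $k\to\infty$. In particular $q\to1$ uniformly.

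The form $\bar q\,dX\,q$ has matching tangential traces. Integrating \eqref{closed} over all faces therefore gives $\Im\mu\int|q|^2dA=0$, so $\mu$ is real. Next we integrate \eqref{eig}. By Stokes' theorem its left side yields $\int T(q_--q_+)\,ds$, and $T(q_--q_+)=-\frac12\delta\,(1+o(1))$. Hence
\[
-2\mu\int q\,dA=\int H\,(1+o(1))\,dA+\int\delta\,(1+o(1))\,ds .
\]
By \eqref{sign}, $\mu$ has opposite signs at $t=\pm1$. We choose $t_k$ with $\mu=0$.

The function $q$ is piecewise smooth. Inside the faces this is elliptic regularity. Near an interior point of an edge, unfold the two faces into a plane. The function $u=1+w$ solves a linear system with principal part $dX\,\Phi\wedge du$, whose coefficients are smooth on each side. This operator still satisfies \eqref{garding}, because $\Phi$ is close to $1$. Difference quotients along the edge show that all tangential derivatives of $u$ lie in $W^{1,2}_{\rm loc}$. On each side the system can be solved for the transversal derivative, which gives all other derivatives.

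Lemma \ref{lem:spin} with $h=H$ now provides $\tilde X_k$. We normalize it to agree with $X_{k,t_k}$ at one point. The difference of the two maps tends to zero in the Lipschitz norm, so $\tilde X_k$ is injective for large $k$.
\end{proof}

\section{Minimal polyhedra with prescribed angles}\label{sec:poly}

\begin{theo}\label{thm:poly}
For each edge $e$ of $P$ let $0<\beta_e^*<\beta_e$. Suppose that at each vertex the three numbers $\beta^*_e$ satisfy the strict triangle inequalities. Then the inclusion $S\subset\R^3$ is a uniform limit of minimal polyhedral surfaces whose exterior angle along each edge $e$ is constant and equal to $\beta_e^*$.
\end{theo}

We write $\beta^*$ for the function on the edges with the values $\beta_e^*$. We first achieve these angles near the vertices, and then along the rest of the edges.

\subsection{The vertices}

Let $\mathcal C$ be the tangent cone of $P$ at a vertex, moved to the origin, and let $\zeta$ be a vector in its interior. For $0\le\tau\le1$ put $\beta_e(\tau)=\beta_e^*+\tau(\beta_e-\beta_e^*)$. The three numbers belonging to $\mathcal C$ satisfy the strict triangle inequalities and have sum less than $2\pi$. They are therefore the angles between three linearly independent unit vectors.

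Taking the square root of the Gram matrix of these vectors, we obtain a real analytic path $\Lambda(\tau)\in GL^+(3)$ with $\Lambda(1)=I$ such that $\Lambda(\tau)\mathcal C$ has the exterior angles $\beta_e(\tau)$. After composing with an analytic path of rotations, $\Lambda(\tau)\zeta$ is a positive multiple of $\zeta$. For $\gamma>0$ set
\[
\tau(r)=\frac{r^\gamma}{1+r^\gamma},\qquad m(r)=\tau(r)(1-\tau(r)).
\]

\begin{lemma}\label{lem:cone}
For small $\gamma$ there is a continuous map $Y:\partial\mathcal C\to\R^3$ which is a smooth minimal immersion on each closed face minus the origin, and which satisfies, for all $r>0$ and $j=0,1,2$,
\begin{equation}\label{cone}
\bigl|\nabla^j\bigl(Y(x)-\Lambda(\tau(r))x\bigr)\bigr|\le C\gamma\,m(r)\,r^{1-j}\qquad\text{if } r/2\le|x|\le2r .
\end{equation}
The constant $C$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
For one face of $\Lambda(\tau)\mathcal C$ let $E_1(\tau),E_2(\tau)$ be the oriented orthonormal frame in which $E_1$ bisects the face. The map $\phi=E_1-iE_2$ extends holomorphically to a complex neighbourhood of $[0,1]$, and $\phi\cdot\phi=0$ there. For $|\arg z|<\pi$ and small $\gamma$ we have
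\[
|z\tau'(z)|\le2\gamma\,m(|z|),\qquad m(|z|)\le m(r)\max(r/|z|,|z|/r)^\gamma .
\]
In particular $\tau(z)$ stays in that neighbourhood. The Weierstrass formula
\[
F(z)=\Re\int_0^z\phi(\tau(z'))\,dz',\qquad |\arg z|<3\pi/4,
\]
defines a minimal surface. The two inequalities give
\[
F(z)=\Re\bigl(\phi(\tau(r))z\bigr)+O(\gamma\,m(r)\,r)
\]
whenever $|z|$ and $r$ are comparable. Cauchy's estimates give the corresponding bounds for all derivatives.

Thus at scale $r$, after dilation by $1/r$, the three surfaces are graphs over enlarged faces of $\Lambda(\tau(r))\mathcal C$, of size $O(\gamma m(r))$ in every $C^j$ norm. Near each edge of this cone two of the surfaces intersect transversally in a smooth curve, which is equally close to the edge.

Start with the map $x\mapsto\Lambda(\tau(|x|))x$. On each edge of $\mathcal C$, move its values to the nearest points of the intersection curve. Extend this displacement to the faces by a cut-off in the angular variable, and then project each face to the nearest points of its minimal surface. These operations commute with dilations, and the resulting map satisfies \eqref{cone}.
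\end{proof}

\begin{lemma}\label{lem:vertex}
The inclusion is a uniform limit of minimal polyhedral surfaces with $\beta=\beta^*+\sigma^2$, where $\sigma$ is smooth on the edges and vanishes near the vertices.
\end{lemma}

\begin{proof}
Fix a small $\gamma$ and let $Y_v$ be the map of Lemma \ref{lem:cone} at the vertex $v$. Estimate \eqref{cone} has the following consequences.
\begin{itemize}
\item[-] $Y_v$ is bi-Lipschitz. For points of comparable norm it is a small perturbation of a linear map. For other pairs it suffices that $|Y_v(x)|$ is comparable to $|x|$.
\item[-] Its normal satisfies $\la N,-\zeta\ra\ge c>0$.
\item[-] Its exterior angle at distance $r>0$ is $\beta_e(\tau(r))+O(\gamma m(r))$, which exceeds $\beta_e^*$.
\item[-] $Y_v(x)=\Lambda(0)x+O(|x|^{1+\gamma})$ at the origin and $Y_v(x)=x+O(|x|^{1-\gamma})$ at infinity. Both expansions may be differentiated twice.
\end{itemize}
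Fix $2<p_0<2/(1-\gamma)$. Choose cut-off functions $\chi_v$ with small disjoint supports, equal to $1$ near $v$, and put
\[
X_{k,t}(x)=X_k(x)=x+\sum_v\chi_v(x)\Bigl(\frac1kY_v\bigl(k(x-v)\bigr)-(x-v)\Bigr).
\]
Away from the vertices $X_k$ converges piecewise in $C^2$ to the inclusion. Hence the $X_k$ are polyhedral surfaces for large $k$, and they converge tamely. For $Z$ we patch the vectors $-\zeta$ and the field $x$ with a partition of unity. Moreover $\sup|H_k|\to0$, and $\beta_k>\beta^*$ except at the vertices.

Let $\eta_k$ be a standard cut-off which vanishes near the vertices and equals $1$ at distance at least $\rho_k$ from them. Let $b\ge0$ be a nonzero smooth function supported in the middle of one edge, away from the supports of the $\chi_v$. Set
\[
\delta_{k,t}=(1-\eta_k^2)(\beta_k-\beta^*)+t\eps_kb .
\]
Let $\Phi$ be $1$ on the left and $e^{\delta T/2}$ on the right of each edge. We extend $\Phi-1$ to the faces by angular cut-offs near the vertices, and by a fixed cut-off near the support of $b$.

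The part near the vertices is supported in $r\le\rho_k$, and there $|\nabla\Phi|\le C_kr^{\gamma-1}$ with $C_k$ independent of $\rho_k$. So \eqref{small} holds if $\rho_k\to0$ fast enough and $\eps_k\to0$. If $\eps_k\to0$ slowly enough, then \eqref{sign} holds as well. Proposition \ref{prop:corr} gives minimal polyhedral surfaces with
\[
\beta-\beta^*=\eta_k^2\,(\beta_k-\beta^*-t_k\eps_kb).
\]
For large $k$ the bracket is smooth and positive on the open edges, so the right side is a square of the required kind.
\end{proof}

\subsection{A corrugated wedge}

The flat wedge with exterior angle $\beta$ is parametrized isometrically by
\[
W_\beta(s,y)=\bigl(s,\;y\cos\tfrac\beta2,\;-|y|\sin\tfrac\beta2\bigr).
\]
We show that a sideways oscillation of the edge lowers the exterior angle, while the directions of the faces at infinity stay fixed.

\begin{lemma}\label{lem:wedge}
Let $J\subset(0,\pi)$ be a compact interval. For $\beta\in J$ and $|\sigma|\le\sigma_1(J)$ there are continuous maps $V(\beta,\sigma;s,y)\in\R^3$, $2\pi$-periodic in $s$ and smooth in all variables on $\{y\ge0\}$ and on $\{y\le0\}$, such that
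\begin{itemize}
\item[(a)] $W_\beta+V$ is minimal on both sides and has the constant exterior angle $\beta-\sigma^2$,
\item[(b)] $V=0$ for $\sigma=0$,
\item[(c)] $V=V^\pm(\beta,\sigma)+O(e^{-|y|/2})$ as $y\to\pm\infty$, with all derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis. We take
\[
V=a\,e^{-|y|}\cos s\;e_2+f(s,y)\,e_3 .
\]
Here $f$ lies in the Banach space $E$ of continuous periodic functions which on each side belong to $\R\oplus e^{-|y|/2}C^{2,\alpha}$, and for which $f(\cdot,0)$ has mean zero. We solve for $(f,c)\in E\times\R$ the equations $H=0$ in $e^{-|y|/2}C^{0,\alpha}$ and $\beta(W_\beta+V)-\beta+c=0$ in $C^{1,\alpha}(\mathbb S^1)$. At $(a,f,c)=0$ the linearization is
\[
(f,c)\mapsto\Bigl(-\cos\tfrac\beta2\,\Delta f,\;\;c-\cos\tfrac\beta2\,\bigl(\partial_yf(\cdot,0+)-\partial_yf(\cdot,0-)\bigr)\Bigr).
\]
By Fourier series and Schauder estimates, the Dirichlet problem on each half-cylinder is uniquely solvable in these spaces. For harmonic $f$ with boundary value $g$, the second component is $c+2\cos\frac\beta2\,|\partial_s|g$. Hence the linearization is an isomorphism, and we obtain a solution which is smooth in $(\beta,a)$.

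The same argument applies with $a_1\cos s+a_2\sin s$ in place of $a\cos s$. By uniqueness, a translation in $s$ corresponds to a rotation of $(a_1,a_2)$. So all derivatives of $f$ in $s,\beta,a$ lie in $E$, and the equation gives the higher derivatives in $y$. By the reflection $y\mapsto-y$, the function $f(\cdot,0)$ is even in $a$, and hence it is $O(a^2)$.

It remains to compute $c$. Put $\beta'=\beta-c$, and let $\nu_\pm$ be the inner conormals along the edge. Then
\[
\nu_+-\nu_-=2\cos\tfrac{\beta'}2\,n_2,\qquad \nu_++\nu_-=-2\sin\tfrac{\beta'}2\,n_3,
\]
where $(T,n_2,n_3)$ is an orthonormal frame. It arises from $(e_1,e_2,e_3)$ by a rotation with rotation vector $\omega(s)=O(a)$. The coordinate functions of a minimal surface are harmonic. So the integral of $\nu_\pm$ over one period, with respect to arc length $d\ell$, equals its value at infinity, which is $2\pi(0,\pm\cos\frac\beta2,-\sin\frac\beta2)$. Consequently
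\[
\frac{\tan(\beta/2)}{\tan(\beta'/2)}=\frac{\int\la n_3,e_3\ra\,d\ell}{\int\la n_2,e_2\ra\,d\ell}
=1+\frac1{4\pi}\int_0^{2\pi}(\omega_3^2-\omega_2^2)\,ds+O(a^3).
\]
From $T=e_1-a\sin s\,e_2+O(a^2)$ we read off $\omega_3=-a\sin s+O(a^2)$ and $\omega_2=O(a^2)$. Thus
\[
c=\tfrac14a^2\sin\beta+O(a^3),
\]
and we may use $\sigma=a\sqrt{c/a^2}$ as a smooth parameter in place of $a$.
\end{proof}

\subsection{The edges}

\begin{lemma}\label{lem:step}
For each compact interval $J\subset(0,\pi)$ there is $\sigma_0>0$ with the following property. Let $X$ be a minimal polyhedral surface whose exterior angle $\beta$ takes values in $J$. Let $\sigma$ be smooth on the edges and zero near the vertices, with $|\sigma|\le\sigma_0$. Then $X$ is a uniform limit of minimal polyhedral surfaces with exterior angle $\beta-\sigma^2$.
\end{lemma}

\begin{proof}
We assume $\sigma\not\equiv0$, $2\sigma_0\le\sigma_1$ and $4\sigma_0^2<\min J$. Near the support of $\sigma$ we use Fermi coordinates of the induced metric: $s$ is arc length on the edge and $y$ is the signed distance from it, positive on the left. On $y=0$ we have $dX=O(s)\,dW_{\beta(s)}$ with a smooth map $O$ into $SO(3)$. Let $\chi$ be a cut-off with small support which equals $1$ near $y=0$. For a constant $M$, chosen below, and for $k\ge2M$, put
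\begin{align*}
\sigma_{k,t}&=\sigma\sqrt{1-tM/k},\\
X_{k,t}&=X+\frac1k\,\chi(y)\,O(s)\,V\bigl(\beta(s),\sigma_{k,t}(s);ks,ky\bigr).
\end{align*}
Below, $dV$ and $\nabla^2V$ denote derivatives in the last two variables. Lemma \ref{lem:wedge} gives, with constants independent of $M$ and $t$,
\begin{equation}\label{der}
\begin{split}
dX_{k,t}&=dX+\chi\,O\,dV+O(1/k),\\
\nabla^2X_{k,t}&=\nabla^2X+k\chi\,O\,\nabla^2V+O(e^{-k|y|/2}+1/k).
\end{split}
\end{equation}

We first check that the convergence is tame. We have $|dV|\le C(J)\sigma_0e^{-k|y|/2}$, so $X_{k,t}\to X$ piecewise in $C^1$ away from the support of $\sigma$. Each point of this support has a neighbourhood in which $X$ is bi-Lipschitz in the coordinates $(s,y)$ with a constant depending only on $J$, and in which $\la N,Oe_3\ra\ge c(J)>0$. If $\sigma_0$ is small in terms of $J$ alone, then both properties persist for $X_{k,t}$, and so does (ii). A partition of unity gives $Z$. Since $X$ is injective and the convergence is uniform, the local bi-Lipschitz bounds give a global one.

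Next we estimate the errors. The mean curvature has the form $H=\mathfrak a(dX)[\nabla^2X]$, where $\mathfrak a$ is smooth and the expression is linear in $\nabla^2X$. By minimality,
\[
\mathfrak a(dX)[\nabla^2X]=0,\qquad \mathfrak a\bigl(O(dW_\beta+dV)\bigr)[O\nabla^2V]=0 .
\]
The differential $dX_{k,t}$ differs from $dX$ by at most $C(e^{-k|y|/2}+1/k)$, and from $O(dW_\beta+dV)$ by at most $C(|y|+1/k)$. Therefore \eqref{der} gives
\begin{equation}\label{Herr}
|H_{k,t}|\le C\bigl(e^{-k|y|/4}+1/k\bigr).
\end{equation}
On $y=0$ the difference $dX_{k,t}-O(dW_\beta+dV)$ is $1/k$ times a function of $(s,ks)$ which is bounded in $C^1$. Hence
\begin{equation}\label{berr}
\delta_{k,t}:=\beta_{k,t}-(\beta-\sigma^2)=\frac1k\bigl(tM\sigma^2+R_{k,t}(s,ks)\bigr),
\end{equation}
where $R_{k,t}$ is bounded in $C^1$ independently of $M$.

By \eqref{Herr}, $\int|H|\,dA\le C/k$. In view of \eqref{berr} we can fix $M$ so large that \eqref{sign} holds. The function $e^{\delta T/2}-1$ is $O(1/k)$, and its derivative is bounded because $|\partial_sT|\le Ck$. Put $\Phi=1$ for $y>0$, and
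\[
\Phi=1+\chi(ky)\bigl(e^{\delta T/2}-1\bigr)\qquad\text{for }y<0 .
\]
Then $\nabla\Phi$ is bounded and supported in a strip of width $O(1/k)$. Together with \eqref{Herr} this gives \eqref{small} for $p_0=3$. Proposition \ref{prop:corr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take a surface from Lemma \ref{lem:vertex}, with $\beta=\beta^*+\sigma^2$. Choose $J$ containing all values of $\beta$ and $\beta^*$, and an integer $l$ with $\sup|\sigma|\le\sigma_0\sqrt l$. Apply Lemma \ref{lem:step} $l$ times with the function $\sigma/\sqrt l$. The angles stay in $J$, and each step moves the surface as little as we wish.
\end{proof}

\section{Existence of the film}\label{sec:film}

Let $S^{(1)}$ be the union of the edges of $P$. The film will be parametrized over the complex
\[
K_\rho=S\cup\bigl(S^{(1)}\times[0,\rho]\bigr),
\]
in which $S^{(1)}\times\{0\}$ is identified with $S^{(1)}$. Its sheets are the faces of $S$ and the \emph{outer sheets} $e\times[0,\rho]$. Its triple lines are the edges of $S$ and the \emph{outer edges} $\{v\}\times[0,\rho]$. The wire is $S^{(1)}\times\{\rho\}$.

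\begin{theo}\label{thm:film}
Let $P$ be a simple convex polytope with dihedral angles less than $2\pi/3$, and let $\eps>0$. Then there are $\rho,\alpha,h_0>0$ such that for every constant $h$ with $|h|\le h_0$ there is an embedding $Y:K_\rho\to\R^3$, which is a $C^{1,\alpha}$ immersion on each closed sheet, with the following properties.
\begin{itemize}
\item[(a)] The faces of $Y(S)$ have mean curvature $h$, and the outer sheets are minimal.
\item[(b)] Along every triple line the sheets meet at $120^\circ$. At every vertex of $S$ the tangent cone is congruent to $\mathbf T$.
\item[(c)] $|Y(x)-x|<\eps$ on $S$, and the outer sheets lie outside the cell bounded by $Y(S)$.
\end{itemize}
\end{theo}

\subsection{The reference cluster}

Theorem \ref{thm:poly} with $\beta_e^*=\pi/3$ gives a minimal polyhedral surface $X$ with $\beta\equiv\pi/3$ which is uniformly close to the inclusion. It winds once around $0$, so $N$ is its outer normal. We fix $p>2$ so close to $2$ that $X$ is piecewise $W^{2,p}$ and $\mathcal A_X$ is an isomorphism. One more condition of this kind is imposed in Lemma \ref{lem:fred}.

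At a vertex $v$ the tangent cone of $X$ bounds one of the four chambers of a copy of $\mathbf T$. Let $d_v$ be the unit vector along the fourth ray of this copy. Along an edge $e$, the third sheet has to leave in the direction $n=(N_++N_-)/|N_++N_-|$. At the ends of $e$, the vector $d_v$ is a combination of $n$ and $T$ with positive $n$-component. Choose smooth functions $a>0$ and $b$ on $e$ with $an+bT=d_v$ at both ends. On $e\times[0,1]$ we prescribe
\[
Y_0(x,0)=X(x),\qquad\partial_yY_0(x,0)=an+bT,\qquad Y_0(v,y)=X(v)+yd_v .
\]
These data are compatible to first order at the corners. By the trace theorem for polygons \cite[Section 1.5]{Gr} they are attained by a $W^{2,p}$ map. It can be taken smooth away from the vertices, since the data are.

Put $Y_0=X$ on $S$. At each point of $S$ the piecewise differential of $Y_0$ is injective, and $Y_0$ is injective on $S$. Hence $Y_0$ is a bi-Lipschitz embedding of $K=K_{\rho_0}$ for small $\rho_0$, and its outer sheets lie outside $X(S)$.

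Consider the continuous maps $Y:K\to\R^3$ which are $W^{2,p}$ on each sheet. Let $\mathcal M$ be the set of those near $Y_0$ for which, at each vertex, the four edge derivatives point along the rays of a rotated copy of $\mathbf T$. These derivatives define a surjective linear map to a finite dimensional space, and the condition describes a submanifold of that space. So $\mathcal M$ is a Banach manifold.

On each triple line let $G(Y)$ consist of two of the three angles, minus $2\pi/3$. On the edges of $S$ the first of them is the dihedral angle of the cell. For $Y\in\mathcal M$ the function $G(Y)$ vanishes at the vertices. After orienting the sheets, and since $p>2$, we obtain a smooth map
\[
\mathcal N=(H,G):\mathcal M\to\mathcal Y,\qquad
\mathcal Y=L^p(K)\times\{g\in W^{1-1/p,p}:\ g=0\text{ at the vertices of }S\}.
\]
No condition is imposed on the wire. We write $\mathcal L=d\mathcal N(Y_0)$.

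We will use the following consequence of Hardy's inequality, see \cite[Section 1.4]{Gr}. If $g\in W^{1-1/p,p}$ vanishes at a point, then its products with standard cut-offs around that point tend to zero as their supports shrink. In particular, smooth data which vanish near the vertices are dense in $\mathcal Y$.

\subsection{The linearized problem on the cluster}

\begin{lemma}\label{lem:fred}
If $p$ is close to $2$, then $\mathcal L$ has closed range of finite codimension.
\end{lemma}

\begin{proof}
We freeze the coefficients at a point of $K$ and omit lower order terms. The sheets become flat, and only the normal components $u_i$ of the variation enter. With normals oriented coherently around a triple line, the problem is
\begin{equation}\label{frozen}
\begin{gathered}
-\Delta u_i=f_i,\qquad u_1+u_2+u_3=0,\\
\partial_\nu u_1-\partial_\nu u_2=g_1,\qquad\partial_\nu u_2-\partial_\nu u_3=g_2 .
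\end{gathered}
\end{equation}
The condition on the sum allows us to complete the $u_i$ to a continuous vector field, by adding conormal components which are fixed linear combinations of $u_1,u_2,u_3$. For this fact, and for the Lopatinskii--Shapiro condition for \eqref{frozen}, see Depner, Garcke and Kohsaka \cite[Lemmas 2.2 and 4.2]{DGK}.

Away from the vertices, \eqref{frozen} splits into a Dirichlet problem for the sum and Neumann problems for the differences. It therefore has a bounded local right inverse in $W^{2,p}$. At points on a single sheet there is only the Poisson equation. At points of the wire we first extend the data across the wire.

At a vertex the problem is posed on $\mathbf T$. Cut the six sectors along their bisectors and identify the twelve halves with one plane sector. We get an elliptic system with the conditions \eqref{frozen} on one side, and with continuity of values and derivatives on the other. Let $V^{l,p}$ be the space of functions with $r^{j-l}\nabla^ju\in L^p$ for $0\le j\le l$.

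By Maz'ya and Plamenevskii \cite{MP}, such a system defines an isomorphism from $V^{2,p}$ onto the product of $L^p$ and the corresponding trace spaces, provided the homogeneous problem has no nonzero solution $r^\lambda\varphi(\theta)$ with $\Re\lambda=2-2/p$. For such a solution, $-\varphi''=\lambda^2\varphi$ on the net $\mathbf T\cap\mathbb S^2$. This is the eigenvalue problem of the form $\int|\varphi'|^2$ under the sum conditions. Hence the exponents $\lambda$ are real and discrete, and none of them equals $2-2/p$ if $p>2$ is close to $2$.

By Hardy's inequality, compactly supported data from $\mathcal Y$ are admissible. The conormal components, cut off in the angular variable, again lie in $V^{2,p}$. The resulting vector field vanishes to first order at the vertex, so it satisfies the constraint of $\mathcal M$ there.

On a small neighbourhood of the chosen point, $\mathcal L$ differs from the frozen operator by an operator of small norm. Indeed, the leading coefficients are continuous, and the lower order terms are products of $\nabla^2Y_0\in L^p$ with first derivatives of the variation. The boundary coefficients lie in the algebra $W^{1-1/p,p}$, where the remark on cut-offs applies. So $\mathcal L$ has bounded local right inverses. A partition of unity, constant near the vertices, combines them to an operator $\mathcal R$ for which $\mathcal L\mathcal R-I$ is compact.
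\end{proof}

\begin{lemma}\label{lem:onto}
The operator $\mathcal L$ is surjective.
\end{lemma}

\begin{proof}
Let $\ell\in\mathcal Y^*$ annihilate the range. By Lemma \ref{lem:fred} it suffices to show that $\ell=0$. On $L^p(K)$ it is given by a density $w\in L^{p'}$.

On an outer sheet, use normal variations $uN$ which vanish near its triple lines but not necessarily near the wire. They change $H$ by $-(\Delta+|A|^2)u$, where $A$ is the second fundamental form. Extend the coefficients smoothly across the wire, and extend $w$ by zero. Then $(\Delta+|A|^2)w=0$ in the sense of distributions. By unique continuation, $w=0$ on the outer sheets.

Next let $u$ vanish on the triple lines and near the vertices, with arbitrary conormal derivative elsewhere. Such a variation turns one outer sheet about its triple lines and leaves all other sheets fixed. It follows that $\ell$ does not involve $G$ on the outer edges, nor the second component of $G$ on the edges of $S$. Thus $\ell$ is a functional of the variations of $H$ and $\beta$ on $S$ alone.

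Let $f$ and $\delta$ be smooth real functions with compact support in the open faces and the open edges respectively, and suppose that
\begin{equation}\label{mean}
\int f\,dA+\int\delta\,ds=0 .
\end{equation}
Choose a piecewise smooth $\Psi$, zero near the vertices, with $\Psi_--\Psi_+=\delta T/2$. By Stokes' theorem and \eqref{mean}, the form $\frac12f\,dA-dX\wedge d\Psi$ has integral zero. Since $\mathcal A_X$ is onto, we can add a function in $W^{1,p}(S)$ to $\Psi$ and obtain a solution of
\[
dX\wedge d\dot q=\tfrac12f\,dA,\qquad \dot q_--\dot q_+=\tfrac12\delta T .
\]
This is \eqref{spin} linearized at $q=1$. The computation of Lemma \ref{lem:spin}, taken to first order, gives a vector field $\xi$ on $S$ with $d\xi=\bar{\dot q}\,dX+dX\,\dot q$. It changes $H$ by $-f$ and $\beta$ by $-\delta$. At each vertex it acts on $dX$ as an infinitesimal similarity, so it extends to a tangent vector of $\mathcal M$.

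Hence $\ell$ vanishes on all pairs with \eqref{mean}. By density, $\ell$ is a multiple of the left side of \eqref{mean}. Suppose that the multiple is not zero. Normal variations inside a face then give $\int|A|^2u\,dA=0$ for all test functions $u$. So all faces are flat and all edges are straight. Each face is then a plane polygon whose angles all equal $\arccos(-1/3)$. This is impossible, because that angle lies strictly between $108^\circ$ and $120^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:film}]
By Lemma \ref{lem:onto} and the surjective mapping theorem of Lyusternik and Graves, $\mathcal N$ maps every neighbourhood of $Y_0$ onto a set containing a neighbourhood of $\mathcal N(Y_0)$.

Let $\chi_\rho$ be a standard cut-off in $y$ which equals $1$ on $K_\rho$ and vanishes outside $K_{2\rho}$. By construction, $\mathcal N(Y_0)$ vanishes on the faces and edges of $S$. On the outer sheets it is an $L^p$ function, and on the outer edges it vanishes at $y=0$. Hence $\chi_\rho\,\mathcal N(Y_0)\to0$ in $\mathcal Y$ as $\rho\to0$. For small $\rho$ and $|h|$ we can therefore solve
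\[
\mathcal N(Y)=(1-\chi_\rho)\,\mathcal N(Y_0)+(h1_S,0)
\]
with $Y\in\mathcal M$ as close to $Y_0$ as we wish. Then $Y$ is an embedding and satisfies (c). Its restriction to $K_\rho$ satisfies (a) and (b), with $\alpha=1-2/p$. The open sheets are real analytic surfaces by interior regularity for the mean curvature equation.
\end{proof}

\begin{remark}[Admissible polytopes]\rm
The regular tetrahedron, cube and dodecahedron have the dihedral angles $70.5\ldots^\circ$, $90^\circ$ and $116.5\ldots^\circ$. Infinitely many combinatorial types are admissible. For $l\ge2$ consider the polytope given by $|x_3|\le d$ and $\la n_j,x\ra\le1$ for $1\le j\le2l$, where
\[
n_j=\bigl(\cos\vartheta\cos\tfrac{\pi j}{l},\ \cos\vartheta\sin\tfrac{\pi j}{l},\ (-1)^j\sin\vartheta\bigr).
\]
For small $d$ it is combinatorially a prism over a $2l$-gon. If $\vartheta$ is slightly less than $\pi/6$, then the normals of adjacent faces have inner product less than $1/2$, so Theorem \ref{thm:film} applies.
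\end{remark}

\begin{remark}[Cells of low pressure]\rm
For $h<0$ the mean curvature vector points out of the cell on every face. So a tetrahedral bubble in mechanical equilibrium can gain gas by diffusion through all four faces. In the plane this cannot happen for a cell with fewer than six sides, by the Gauss--Bonnet formula. We make no claim about the stability of these films.
\end{remark}

\end{document}
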